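\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vir}{\mathscr{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tp}{\operatorname{top}}
\begin{document}

\title[All left-symmetric structures on Witt and Virasoro algebras]
{Classification of All Left-symmetric Algebra Structures on Witt and Virasoro Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compatible left-symmetric algebra structures on the Witt and Virasoro algebras, with no assumption on the form of the product. Besides the graded structures of Kong, Chen and Bai and the Novikov algebras attached to Laurent polynomials, the Witt algebra carries exactly two further families, one with a complex parameter and one with an integer parameter. The Virasoro algebra carries Kupershmidt's structures and exactly one further family, with two complex parameters. The main step is a finiteness theorem for modules that admit a surjective 1-cocycle.
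\end{abstract}

\maketitle

\section{Introduction}

A compatible left-symmetric (or pre-Lie) product on a Lie algebra is the algebraic form of a left-invariant flat torsion-free connection. We refer to \cite{Bu} for the role of such products in geometry and physics. A finite-dimensional complex simple Lie algebra has none. The Witt algebra $W$, with basis $\{x_n\mid n\in\Z\}$ and bracket $[x_m,x_n]=(n-m)x_{m+n}$, is simple and has many. Kupershmidt \cite{Ku} found that some of them extend to the Virasoro algebra $\Vir$. This raises the problem of finding all compatible products on $W$ and $\Vir$.

Earlier work solves this problem for products of a prescribed shape. After the special cases in \cite{Ku} and \cite{Cha}, Kong, Chen and Bai \cite{KCB} classified the \emph{graded} products
$$x_m\circ x_n=f(m,n)x_{m+n}.\eqno(1.1)$$
They obtained two families $V_{\alpha,\epsilon}$ and $V^{\beta,k}$, and showed that the only central extensions to $\Vir$ are Kupershmidt's. Tang and Bai \cite{TB}, and then Liu, Guo and Bian \cite{LGB}, treated the products
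$$x_m\circ x_n=f(m,n)x_{m+n}+g(m,n)x_{m+n+\zeta}\eqno(1.2)$$
with a fixed $\zeta\ne0$. The non-graded solutions are Novikov algebras. Xu \cite{X} extended both classifications to the high rank Witt algebras. Graded analogues for anti-pre-Lie and $q$-pre-Lie algebras appear in \cite{BG} and \cite{LH}. To our knowledge, arbitrary products have not been classified.

Here we solve the problem in general. Identify $x_n$ with $t^n\in\C[t,t^{-1}]$ and put $\partial=t\,d/dt$. Theorem 4.5 states that a non-graded compatible structure on $W$ is isomorphic to a member of one of three families. The first consists of the known Novikov algebras (cf.\ \cite{X})
$$N_\xi:\quad f\circ g=f(\partial g+\xi g),\qquad \xi\in\C[t,t^{-1}]\setminus\C.\eqno(1.3)$$
The other two appear to be new. For $a\in\C\setminus\{1,2,\ldots\}$ and integers $k\ge0$ they are
\begin{align}
P_a:\quad &x_m\circ x_n=(n+1)x_{m+n}-(mn+m+n+a)y_{m+n},\tag{1.4}\\
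&\text{where } y_0=0,\quad y_{j+1}+(j+a)y_j=x_j\quad(j\in\Z);\notag\\
Q_k:\quad &x_m\circ x_n=(n+k+1)x_{m+n}+y_{m+n+k},\tag{1.5}\\
&\text{where } y_0=0,\quad y_{j+1}-y_j=x_{j-k}\quad(j\in\Z).\notag
\end{align}
Theorem 5.4 states that a compatible structure on $\Vir$ is isomorphic either to one of Kupershmidt's or to a central extension $\widehat P_{a,b}$ of $P_a$, where $b\in\C$.

Three comments on the result and its proof may be useful.

$\circ$\quad In $P_a$ and $Q_k$ the number of terms of $x_m\circ x_n$ is unbounded. No ansatz like (1.2) with finitely many terms can detect them.

$\circ$\quad The method of \cite{KCB} rests on the fact that the regular module has one-dimensional weight spaces. For an arbitrary product this module need not be a weight module, and no useful bound on its size is given in advance. Theorem 3.7 supplies such a bound.

$\circ$\quad Some of our tools are adapted from other settings. The reduction of monomials in Lemma 3.3 is in the spirit of Iyudu and Sierra \cite{IS}. Lemma 3.4 is a substitute for Gabber's involutivity theorem \cite{Ga}, and follows Joseph's proof of Bernstein's inequality (see \cite{Co}). The specialization in Proposition 4.2 is a version of Nilsson's weighting functor \cite{N}.

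Section 2 collects notation and the results that we quote. Section 3 proves the finiteness theorem. The structures on the Witt algebra are classified in Section 4, and those on the Virasoro algebra in Section 5. The ground field is always $\C$.

\section{Preliminaries and fundamental results}

{\bf Definition 2.1.} A \emph{compatible left-symmetric algebra structure} on a Lie algebra $\mathcal G$ is a bilinear product $\circ$ on $\mathcal G$ such that
$$x\circ y-y\circ x=[x,y],\qquad x\circ(y\circ z)-y\circ(x\circ z)=[x,y]\circ z.$$
Left multiplication makes $\mathcal G$ a $\mathcal G$-module, called the \emph{regular module}.

\medskip
A \emph{cocycle} with values in a module $V$ is a linear map $q:\mathcal G\to V$ with $q([x,y])=xq(y)-yq(x)$. The maps $x\mapsto xv$ are the \emph{coboundaries}. The identity map is a cocycle with values in the regular module, which gives the following standard fact (cf.\ \cite[Proposition 2.3]{KCB}).

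\medskip
{\bf Proposition 2.2.} A bijective cocycle $q:\mathcal G\to V$ defines a compatible structure $x\circ y=q^{-1}(xq(y))$, and all compatible structures arise in this way. Two pairs $(V,q)$, $(V',q')$ define the same product if and only if $q'q^{-1}$ is an isomorphism of modules.

\medskip
The Virasoro algebra $\Vir=W\oplus\C\theta$ has $\theta$ central and
$$[x_m,x_n]=(n-m)x_{m+n}+\Omega(x_m,x_n)\theta,\qquad \Omega(x_m,x_n)=\frac{n^3-n}{12}\delta_{m+n,0}.$$
Both $W$ and $\Vir$ are generated by $x_{\pm1},x_{\pm2}$. They are perfect, so cocycles with values in trivial modules vanish. They have no proper ideals of finite codimension, so their finite-dimensional modules are trivial. The automorphisms of $W$ are
$$x_n\mapsto\lambda^nx_n\qquad\text{and}\qquad x_n\mapsto-\lambda^nx_{-n}\qquad(\lambda\ne0)\eqno(2.1)$$
(see \cite[Lemma 3.9 and Proposition 3.10]{KCB}). Each lifts uniquely to $\Vir$, with $\theta\mapsto\pm\theta$.

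Let $\cO=\C[t,t^{-1}]$, and let $\cD=\cO[\partial]$ be its ring of differential operators. We identify $W$ with $\cO$ as in Section 1. Let $A_{\alpha,\beta}$ be the space $t^\alpha\cO$ on which $x_m$ acts as $t^m(\partial+\beta m)$ and $\theta$ acts as zero. If $\alpha\notin\Z$, then $\partial:A_{\alpha,0}\to A_{\alpha,1}$ is an isomorphism. Put $\bO=A_{0,0}/\C$ and write $v_n$ for the class of $t^n$. Thus $v_0=0$ and $x_mv_n=nv_{m+n}$. A \emph{weight module} is a module on which $x_0$ is diagonalizable.

\medskip
{\bf Theorem 2.3.} (\cite{Ma}, \cite{MP}) The nontrivial simple weight $\Vir$-modules whose weight spaces have bounded dimension are $\bO$ and the modules $A_{\alpha,\beta}$ with $\alpha\notin\Z$ or $\beta\notin\{0,1\}$.

\medskip
{\bf Theorem 2.4.} (\cite[Sections 3 and 4]{KCB}) The compatible structures (1.1) on $W$ are
\begin{align*}
V_{\alpha,\epsilon}:\quad&f(m,n)=\frac{(\alpha+n+\alpha\epsilon m)(1+\epsilon n)}{1+\epsilon(m+n)}&&(\alpha\in\C;\ \epsilon=0\text{ or }\epsilon^{-1}\notin\Z),\\
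V^{\beta,k}:\quad&f(m,n)=(n+k)\Big(1-\frac{n}{\beta-k}\delta_{m+n+k,0}\Big)&&(k\in\Z,\ \beta\in\C\setminus\{k\}).
\end{align*}
The only equalities among these products are $V_{\alpha,0}=V_{\alpha,1/\alpha}$ for $\alpha\notin\Z$. Only the algebras $V_{0,\epsilon}$ with $\epsilon\neq0$ lift to compatible structures on $\Vir$ in which all products with $\theta$ vanish. The lift is unique, and is given by
$$\widehat V_{0,\epsilon}:\quad x_m*x_n=\frac{n(1+\epsilon n)}{1+\epsilon(m+n)}x_{m+n}+\frac{n^3-n-(\epsilon-\epsilon^{-1})n^2}{24}\delta_{m+n,0}\,\theta.$$

\medskip
If $\Delta=\sum_{k=k_0}^{k_1}t^kp_k(\partial)\in\cD$ with $p_{k_0}p_{k_1}\ne0$, we call $k_1-k_0$ the \emph{width} of $\Delta$.

\medskip
{\bf Lemma 2.5.} For $\Delta:\cO\to\cO$, the difference $\dim\operatorname{coker}-\dim\ker$ equals the width. For the induced map $\cO\to\bO$ it equals the width minus $1$.

{\bf Proof.} The operator maps the span of $t^{-n},\ldots,t^n$ into the span of $t^{-n+k_0},\ldots,t^{n+k_1}$. For large $n$ the induced map on the quotient spaces is bijective, by triangularity. The first claim follows by counting dimensions, and it implies the second.\hfill$\Box$

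\section{A finiteness theorem for modules of the Virasoro algebra}

Fix $\kappa\in\C$ and let $U=U(\Vir)/(\theta-\kappa)$. In this section $W$ denotes the span of the $x_n$ in $U$. We consider a $U$-module $M$ and a vector $v\neq0$ such that
$$M\text{ is torsion-free over }\C[x_0],\qquad M=\C v+Wv.\eqno(3.1)$$
Put $K=\C(x_0)$ and $\tM=K\otimes_{\C[x_0]}M\supset M$. The rule $x_nf(x_0)=f(x_0-n)x_n$ makes $\tM$ a $U$-module. Our aim is to prove that $\dim_K\tM<\infty$.

Let $J\subset U$ be the annihilator of $v$. By (3.1) we can fix elements $z_{ij}\in W$ with
$$x_ix_j-z_{ij}\in J+\C\qquad(i,j\in\Z).\eqno(3.2)$$

We use filtrations depending on a real number $s\in[0,1]$ and an integer $c\ge1$. Put $\|n\|=\max\{(1-s)n,-sn\}$ and $\deg x_n=\|n\|+c$. Let $U_r$ be the span of the PBW monomials of degree at most $r$, and let $M_r=U_rv$. The degrees form a discrete set, and
$$\deg[u,u']\le\deg u+\deg u'-c.\eqno(3.3)$$
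Hence $\operatorname{gr}U$ is the polynomial ring $R=\C[X_n\mid n\in\Z]$, with the Poisson bracket
$$\{X_m,X_n\}=\begin{cases}(n-m)X_{m+n}&\text{if }\|m+n\|=\|m\|+\|n\|,\\0&\text{otherwise.}\end{cases}$$
Write $\sigma(u)\in R$ for the leading form of $u$. The ideal $I=\operatorname{gr}J$ satisfies $\{I,I\}\subset I$, and $\operatorname{gr}M=R/I$.

For $y\in W$, let $h_+(y)$ be the maximum of $\|n\|$ over the positive $n$ such that $x_n$ occurs in $y$. Define $h_-(y)$ in the same way with negative $n$. An empty maximum is $0$. Put $\|y\|=\max\{h_+(y),h_-(y)\}$. The \emph{sign} of $y$ is the sign of $h_+(y)-h_-(y)$.

\medskip
{\bf Definition 3.1.} The parameter $s$ is \emph{tame} if the numbers $\|z_{ij}\|-\|i\|-\|j\|$ are bounded above. It has \emph{type} $\tau\in\{+,-,0\}$ if these numbers are unbounded above on the set of pairs for which $z_{ij}$ has sign $\tau$.

\medskip
These notions do not involve $c$. A parameter that is not tame has at least one type. The only possible type is $+$ for $s=0$, and $-$ for $s=1$. The automorphism $x_n\mapsto-x_{-n}$, $\theta\mapsto-\theta$ exchanges $s$ with $1-s$ and the type $+$ with $-$. We refer to this as \emph{symmetry}.

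Suppose that $s$ has type $\tau\in\{+,0\}$. For $\delta\ge1$, call $y\in W$ \emph{$\delta$-small} if it has sign $\tau$, $\|y\|\ge\delta$, and
$$Y=y-u\in J\quad\text{for some }u\in U_{\|y\|+c-\delta}.\eqno(3.4)$$
Then $\|y\|=(1-s)\tp(y)$, where $\tp(y)>0$ is the largest index in $y$. By (3.2), for every $\delta$ there are $\delta$-small elements $z_{ij}$ with $\|z_{ij}\|$ arbitrarily large. We say \emph{small} for $1$-small. Scalar terms in brackets of elements of $W$ have degree $0$ and will be ignored.

If $y,y'$ are small and have different tops, then (3.3) shows that $[y,y']$ is small, with top $\tp(y)+\tp(y')$. So the tops of small elements include all large multiples of their greatest common divisor $d$.

For small $y$ we have $\sigma(y)\in I$, so the derivation $D_y=\{\sigma(y),\cdot\}$ preserves $I$. Call an index $n$ \emph{active} if $n>0$, or if $n<0$ and $\tau=0$. For active $n$,
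$$D_yX_n=\lambda\,(\|n\|-\|y\|)X_{n'},\qquad\|n'\|=\|n\|+\|y\|.\eqno(3.5)$$
Here $n'$ has the same sign as $n$, and $\lambda\ne0$ depends only on $y$ and on this sign. If $\tau=+$ and $n<0$, then $D_yX_n=0$. We give both $D_y$ and $\ad y$ the degree $\|y\|$.

\medskip
{\bf Lemma 3.2.} Let $\alpha$ be active and $\beta\ne0$. There is a homogeneous noncommutative polynomial $\varphi$ in the $D_y$, with $y$ small, such that $\varphi(X_\alpha)\ne0$ and $\varphi(X_\alpha X_\beta)\in I$.

{\bf Proof.} Put $z=z_{\alpha\beta}$ and $\delta=\|z\|+1$. We construct a homogeneous polynomial $\Phi$, of some degree $e$, in the operators $\ad y$ with $y$ $\delta$-small, such that
$$\varphi(X_\alpha)\ne0,\qquad h_\pm(\Phi z)-e\le\|\alpha\|+\|\beta\|.\eqno(3.6)$$
Here $\varphi$ is obtained from $\Phi$ by replacing $\ad y$ with $D_y$. We start with $\Phi=1$ and compose repeatedly with further polynomials. This never increases $h_\pm(\Phi z)-e$. At every stage $\varphi(X_\alpha)$ will be a nonzero multiple of some $X_{\alpha'}$, and we put $\mu=\|\alpha'\|=\|\alpha\|+e$.

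Suppose that $\nu=h_+(\Phi z)$ violates (3.6). Then $\nu>\mu$. Choose $\delta$-small $y,y'$ such that $a=\|y\|$ and $a'=\|y'\|$ are distinct and large, and set
$$g_1(x)=(x-a')(x+a'-a),\qquad g_2(x)=(x-a)(x+a-a').$$
Compose $\Phi$ with $g_2(\nu)\ad y\ad y'-g_1(\nu)\ad y'\ad y$. By (3.5) the term of highest possible index cancels, so $h_+(\Phi z)-e$ drops by at least $1-s>0$. The coefficient of $\varphi(X_\alpha)$ is multiplied by a nonzero multiple of
$$g_2(\nu)g_1(\mu)-g_1(\nu)g_2(\mu)=(a'-a)(\nu-\mu)\big((a+a'-\nu)(a+a'-\mu)-2aa'\big),$$
which is nonzero for large $a,a'$. Finitely many such steps give (3.6) for $h_+$.

If $\tau=0$, the same procedure applies to $h_-$. If $\tau=+$, choose a $\delta$-small $y$ with $\|y\|>\mu$ and compose with a high power of $\ad y$. Each factor lowers $h_-(\Phi z)-e$ by at least $\|y\|-h_-(y)>0$, and $\varphi(X_\alpha)$ stays nonzero by (3.5). This proves (3.6).

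Now replace each $y$ in $\Phi$ by the element $Y$ of (3.4), and apply the resulting operator to the relation (3.2) for $(\alpha,\beta)$. By (3.3) we obtain
$$\Phi(x_\alpha x_\beta)-\Phi z+u\in J,\qquad\deg u\le\|\alpha\|+\|\beta\|+2c+\|z\|+e-\delta.$$
Both $u$ and $\Phi z$ have degree less than $\|\alpha\|+\|\beta\|+2c+e$. The component of this degree is $\varphi(X_\alpha X_\beta)$, which therefore lies in $I$.\hfill$\Box$

\medskip
Consider the following properties of a pair $(s,c)$.
\begin{itemize}
\item[$(R_+)$] There are $d,n_0\ge1$ such that $X_n\in I$ for all multiples $n\ge n_0$ of $d$. Moreover, each monomial in the variables of positive index is congruent modulo $I$ to a combination of such monomials having the same degree and at most one factor of index $\ge n_0$.
\item[$(L)$] $R/I$ is spanned by the monomials having at most one factor outside a fixed finite set of variables.
\end{itemize}
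Property $(R_-)$ is defined by symmetry.

\medskip
{\bf Lemma 3.3.} Fix $c$.

(1) If $s$ has type $0$, then $(L)$ holds at $s$.

(2) If $s$ has type $+$, then $(R_+)$ holds at all $s'$ in a neighbourhood of $s$.

(3) If $s$ has type $+$ and $\beta<0$, then at $s$ we have $X_nX_\beta\in I$ for all large $n$.

{\bf Proof.} Let $s$ have type $+$ or $0$. Put two active indices $m,n$ in the same class if they have the same sign and $\|m\|-\|n\|\in(1-s)d\Z$. There are finitely many classes, since $s$ is rational in type $0$. For each ordered pair of classes choose representatives $\alpha,\beta$ with $\|\alpha\|>\|\beta\|$. Lemma 3.2 gives an element
$$G=\varphi(X_\alpha X_\beta)=\lambda X_{\alpha'}X_\beta+\sum\lambda_{ij}X_iX_j\in I.$$
Here $\lambda\ne0$, the index $\alpha'$ is in the class of $\alpha$, and the sum runs over active $i,j$ with $\|i\|,\|j\|<\|\alpha'\|$.

Let $m,n$ lie in the classes of $\alpha,\beta$, with $\|m\|\le\|n\|$ and $\|m\|$ large. There are small $y,y'$ with $\|y\|=\|m\|-\|\alpha'\|$ and $\|y'\|=\|n\|-\|\beta\|$. By (3.5), the monomial $X_mX_n$ occurs in $D_yD_{y'}G\in I$, and every other monomial there has a factor $X_i$ with $\|i\|<\|m\|$. Replacing $X_mX_n$ by these other monomials preserves the degree and increases the sum of the squares $\|i\|^2$ over all factors. So repeated replacement terminates. This proves (1), and it proves $(R_+)$ at $s$ in type $+$.

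In type $+$, all the elements of $I$ just used are iterated Poisson brackets of finitely many leading forms. These are the elements $G$, and at least two distinct variables $X_n$ whose indices have greatest common divisor $d$. Each form involves only positive indices, and has a fixed number of factors and a fixed index sum. The remaining terms of the corresponding element of $J$ have strictly smaller degree. So the leading form is unchanged for $s'$ near $s$, which proves (2).

For (3), apply Lemma 3.2 with $\alpha=1,\ldots,d$. Since $D_yX_\beta=0$, we get $X_{\alpha'}X_\beta\in I$ with $\alpha'\equiv\alpha\pmod d$. Then apply $D_y$, where $\tp(y)$ is any large multiple of $d$.\hfill$\Box$

\medskip
We say that $M$ has \emph{polynomial growth} if $\dim M_r=O(r^g)$ for some integer $g\geq 1$. This estimate does not depend on the choice of $s\in(0,1)$ and $c$, since any two such degree functions are bounded by multiples of each other.

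\medskip
{\bf Lemma 3.4.} If $M$ has polynomial growth, then there is $c$ such that, for all $s\in(0,1)$, every $X_n$ is nilpotent modulo $I$.

{\bf Proof.} Let $m=2g+1$. By (3.2), we can choose $c$ so large that $X_i^2\in I$ for $|i|\le2m$ and all $s$. Suppose that some $X_k$ is not nilpotent modulo $I$. By symmetry let $k>0$, and take $k$ minimal. Then $k>2m$, and there is a prime ideal $\mathfrak p\supset I$ that contains $X_1,\ldots,X_{k-1}$ but not $X_k$.

Let $E_l\subset M$ be spanned by the words of length at most $l$ in $x_1,\ldots,x_{k-1}$, applied to $v$. Then $\dim\operatorname{Hom}(E_l,E_{2l})=O(l^{2g})$. There are $\binom{l+m}{m}$ PBW monomials of length at most $l$ in $x_1,\ldots,x_m$. So for large $l$, some nonzero combination $u$ of them annihilates $E_l$.

Let $j\le l$ be the least length of a monomial in $\sigma(u)$, and let $f$ be the part of $\sigma(u)$ of length $j$. Put $\partial_i=\{X_{k-i},\cdot\}$ for $1\le i\le m$. Modulo $\mathfrak p$, the matrix $(\partial_iX_n)_{1\le i,n\le m}$ is triangular with diagonal entries $(2i-k)X_k$. Its rows therefore form a basis over the fraction field of $R/\mathfrak p$.

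Expand $\partial_{i_1}\cdots\partial_{i_j}\sigma(u)$ by the Leibniz rule. A term with an undifferentiated factor lies in $\mathfrak p$. So modulo $\mathfrak p$ the result is the full polarization of $f$, evaluated on the rows $i_1,\ldots,i_j$. This is nonzero for some choice of rows. The corresponding iterated commutator of $u$ with $x_{k-i_1},\ldots,x_{k-i_j}$ thus has its leading form outside $\mathfrak p$. But it lies in $J$, because $uE_l=0$. This contradicts $I\subset\mathfrak p$.\hfill$\Box$

\medskip
{\bf Proposition 3.5.} Suppose that some $s\in(0,1)$ is tame or has type $0$, or that both types $+$ and $-$ occur in $[0,1]$. Then $\dim_K\tM<\infty$.

{\bf Proof.} If $M_r$ contains $k$ vectors independent over $K$, then $\dim M_{r+jc}\ge k(j+1)$ for all $j$. So it suffices to show that $\dim M_r=O(r)$ for one pair $(s,c)$.

Let $s\in(0,1)$ be tame, and take $c\ge\|z_{ij}\|-\|i\|-\|j\|$ for all $i,j$. By induction, $M_r$ lies in the span of $v$ and the $x_nv$ with $\|n\|\le r$, as required.

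In the other cases we claim that for each $c$, property $(L)$ holds at some $s\in(0,1)$. The claim gives polynomial growth. Applying it again with the $c$ of Lemma 3.4 then gives $\dim M_r=O(r)$.

If type $0$ occurs, the claim is Lemma 3.3(1). So assume that every point of $(0,1)$ has type $+$ or $-$, and that both types occur in $[0,1]$. By connectedness, some point of one type is a limit of points of $(0,1)$ of the other type. By symmetry and Lemma 3.3(2), we may assume that there is $s\in(0,1)$ of type $-$ at which $(R_+)$ holds. Let $d$ be as in $(R_+)$.

At this $s$, the symmetric form of Lemma 3.3 gives $(R_-)$. It also gives $X_\alpha X_{-m}\in I$ for $1\le\alpha\le d$ and all large $m$. Taking brackets with $X_i\in I$, for large multiples $i$ of $d$, we get $X_nX_{-m}\in I$ for all large $m$ and $n$. Together with $(R_+)$ and $(R_-)$, this yields $(L)$.\hfill$\Box$

\medskip
{\bf Proposition 3.6.} Suppose that $s=1$ is tame and every $s\in(0,1)$ has type $+$. Then $\dim_K\tM<\infty$.

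{\bf Proof.} {\it Step 1: the negative indices.} For $n\geq0$ let $M^{(n)}=\C v+\sum_{j\ge-n}\C x_jv$. Since $s=1$ is tame, there is an integer $C$ with $x_0M^{(n)}\subset M^{(n+C)}$ for all $n$. If $k$ vectors of $M^{(n)}$ are $K$-independent modulo $KM^{(0)}$, then
$$k(j+1)\le\dim M^{(n+jC)}/M^{(0)}\le n+jC\qquad\text{for all }j\geq0,$$
so $k\le C$. Hence $\tM=KM^{(n_1)}$ for some $n_1$.

{\it Step 2: polynomial growth.} Fix any $c$ and put $\ell=n_1+4c+5$. There are finitely many words $w$ in $x_{-1},x_{-2}$ with index sum $-\ell$ or $-\ell-1$. By Step 1 there are a polynomial $p\ne0$ and an integer $n_2\geq1$ such that all of them satisfy
$$p(x_0)wv\in\C[x_0]v+\sum_{-n_1\le n\le n_2}\C[x_0]x_nv.\eqno(3.7)$$
Choose a rational $s\in(\frac12,1)$ with $(1-s)n_2\le1$. Besides the degree attached to $(s,c)$, we use a second filtration of $U$, given by
$$\deg'x_n=\deg x_n\quad(n>0),\qquad\deg'x_n=-n/4\quad(n\le0).$$
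Then $\deg'\le\deg$. Generators with indices of opposite signs commute modulo terms of lower $\deg'$. The elements of $U$ on the right of (3.7) have $\deg'<\ell/4\le\deg'w$.

Write PBW monomials as $x_0^km_-m_+$, where $m_-$ involves the negative indices and $m_+$ the positive ones. Let $\tM_r$ be the $K$-span of the vectors $m_-m_+v$ with $\deg'(m_-m_+)\le r$. It is finite-dimensional over $K$, and $x_n\tM_r\subset\tM_{r+\deg'x_n}$.

By Lemma 3.3, property $(R_+)$ holds. Let $\cR$ be the set of monomials $m_+$ with at most one factor of index $\ge n_0$. Call $m_-m_+$ \emph{reduced} if $m_+\in\cR$ and the index sum of $m_-$ exceeds $-\ell$.

We claim that each $m=m_-m_+$ with $\deg'm\le r$ satisfies an identity
$$p_r(x_0)mv=\sum_ig_i(x_0)m_iv\eqno(3.8)$$
with the following properties. Each $m_i$ is a PBW monomial without $x_0$. It either has smaller $\deg'$ than $m$, or is reduced and has the same $\deg'$. The polynomial $p_r\ne0$ does not depend on $m$, and $p_r$ and the $g_i$ have degree $O(r)$.

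Suppose first that $m_-$ has index sum at most $-\ell$. Modulo lower $\deg'$ we have $m\equiv m_+m_-$. The factor $m_-$ is a combination of words in $x_{-1},x_{-2}$ of the same $\deg'$, and each of these ends in one of the words $w$. So (3.7) applies. Moving $p(x_0)$ to the left turns it into $p(x_0-j)$ with $|j|=O(r)$, and we take for $p_r$ the product of all these shifts.

Otherwise we use $(R_+)$. Modulo $J$, it expresses $m_+$ as a combination of elements of $\cR$ of the same degree and of terms of lower degree. The latter have lower $\deg'$, because $\deg'\le\deg$ and $\deg'm_+=\deg m_+$. In both cases all the words involved have length $O(r)$, which bounds the degrees of the $g_i$. This proves (3.8).

Since $s$ is rational, after $O(r)$ iterations of (3.8) only reduced monomials remain. Hence
$$\tM_r\text{ is spanned over $K$ by the $mv$ with $m$ reduced and }\deg'm\le r.\eqno(3.9)$$
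Moreover, a power of $p_r(x_0)$ maps $M_r$ into the span of the vectors $x_0^kmv$, with $m$ as in (3.9) and $k=O(r^2)$. This map is injective by (3.1), and the number of these vectors is bounded by a polynomial in $r$. So $M$ has polynomial growth.

{\it Step 3: finite dimension.} Repeat Step 2 with the $c$ of Lemma 3.4. All $X_n$ are now nilpotent modulo $I$. So we may delete from $\cR$ the monomials having a large exponent, and (3.9) remains valid. After this, each interval of length $\Lambda\ge1$ contains the degrees of $O(\Lambda)$ elements of $\cR$, uniformly in the interval. The space $M_r$ is spanned over $\C$ by the vectors $x_0^km_-m_+v$, where $k$ is bounded, $m_+\in\cR$, and the monomial has degree at most $r$ and leading form outside $I$.

Fix an integer $\Lambda\ge1$ and sort these monomials into three groups.
\begin{itemize}
\item Those with $m_-\ne1$ of index sum at least $-4\Lambda$ are finite in number, by Lemma 3.3(3). They give vectors in $\tM_{r-\Lambda}$ when $r$ is large.
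\item Those with $m_-$ of index sum less than $-4\Lambda$ have $\deg'\le\deg-\Lambda$, since $s>\frac12$. They also give vectors in $\tM_{r-\Lambda}$.
\item Among those with $m_-=1$, only $O(\Lambda)$ have degree greater than $r-\Lambda$.
\end{itemize}
Thus there is a constant $C_1$, independent of $\Lambda$, such that
$$\dim_\C(M_r+\tM_{r-\Lambda})/\tM_{r-\Lambda}\le C_1\Lambda\qquad\text{for all }r\ge r(\Lambda).\eqno(3.10)$$

Reduced monomials satisfy $\deg\le\deg'+C_2$ for a fixed integer $C_2$. Let $k=\dim_K\tM_r/\tM_{r-\Lambda}$. By (3.9), a basis of this quotient can be chosen in $M_{r+C_2}$. Its products with $1,x_0,\ldots,x_0^\Lambda$ lie in $M_{r+C_2+c\Lambda}$ and are $\C$-independent modulo $\tM_{r-\Lambda}$. For large $r$, (3.10) gives
$$k(\Lambda+1)\le C_1\big(C_2+(c+1)\Lambda\big).$$
So $k\le C_3$ for large $r$, where the integer $C_3$ does not depend on $\Lambda$.

Let $h$ be an integer exceeding the $\deg'$ of $x_{\pm1},x_{\pm2}$, and take $\Lambda=(C_3+1)h$. Then $\tM_{r'}=\tM_{r'+h}$ for some $r'\ge0$. So $\tM_{r'}$ is a submodule containing $v$, and it equals $\tM$.\hfill$\Box$

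\medskip
{\bf Theorem 3.7.} Every module $M$ satisfying (3.1) has finite rank over $\C[x_0]$.

{\bf Proof.} If Proposition 3.5 does not apply, then by symmetry we may assume that type $-$ does not occur. Then $s=1$ is tame and every $s\in(0,1)$ has type $+$. So Proposition 3.6 applies.\hfill$\Box$

\section{Compatible left-symmetric algebra structures on the Witt algebra}

Let $V$ be the regular module of a compatible structure on $W$ or on $\Vir$. In both cases $V$ is a $\Vir$-module with a surjective cocycle $\Vir\to V$.

\medskip
{\bf Lemma 4.1.} $V$ has a nontrivial simple quotient $S$. It is either torsion-free over $\C[x_0]$ or a weight module.

{\bf Proof.} The preimage of a submodule under a cocycle is a subalgebra. So $V$ is generated by $x_{\pm1},x_{\pm2}$, and it has a simple quotient $S$. This quotient receives a nonzero cocycle, so it is nontrivial. If $S$ has torsion, then $x_0$ has an eigenvector, which generates $S$.\hfill$\Box$

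\medskip
Let $q:\Vir\to S$ be the induced surjective cocycle. It satisfies
$$(x_0-n)q(x_n)=x_nq(x_0),\qquad x_0q(\theta)=\theta q(x_0).\eqno(4.1)$$

{\bf Proposition 4.2.} Suppose that $S$ is torsion-free. Then $q(\theta)=0$, and $S$ can be identified with $\cO$ so that $q(f)=f$ and $x_m$ acts as $t^m(\partial+\xi)$ for some $\xi\in\cO\setminus\C$.

{\bf Proof.} Since $S$ is simple and of countable dimension, $\theta$ acts by a scalar $\kappa$. Put $\tS=K\otimes_{\C[x_0]}S$ and $v=x_0^{-1}q(x_0)\in\tS$. By (4.1), $q(y)=yv$ for all $y\in\Vir$. So $M=\C v+S$ satisfies (3.1), and $\tS\cong K^r$ for some finite $r$ by Theorem 3.7.

An element $u\in U$ with $[x_0,u]=nu$ acts on $K^r$ by $f(x_0)\mapsto B_u(x_0)f(x_0-n)$, where $B_u$ is a matrix of rational functions. Choose $\lambda\notin\Z$ such that no $B_{x_n}$ has a pole in $\lambda+\Z$. Let $E=\bigoplus_{j\in\Z}E_j$ with $E_j=\C^r$, and let $u$ act by $B_u(\lambda+j+n):E_j\to E_{j+n}$. Then $E$ is a weight module. A nonzero rational function has finitely many zeros, so $E$, $\tS$ and $S$ have the same annihilator.

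By Theorem 2.3, each simple subquotient of $E$ is some $A_{\lambda,\beta}$, and we may take $\beta\ne1$. In particular $\kappa=0$. These subquotients all have the weight $\lambda$, so $E$ has finite length. The product of the annihilators of its composition factors kills $S$. As $S$ is simple, it is killed by the annihilator of a single $A_{\lambda,\beta}$. This annihilator is the kernel of
$$\pi_\beta:U\to\cD,\qquad x_m\mapsto t^m(\partial+\beta m).$$
In particular, on $\tS$ we have
$$x_mx_n\big(x_0+\beta(m+n)\big)=x_{m+n}(x_0+n+\beta m)(x_0+\beta n).$$
So the operators $T_m=x_m(x_0+\beta m)^{-1}$ satisfy $T_mT_n=T_{m+n}$, $T_0=1$ and $[x_0,T_m]=mT_m$. They make $\tS$ a $\cD$-module with $t^m=T_m$ and $\partial=x_0$. Putting $w=\partial v$, we obtain
$$q(\theta)=0,\qquad q(f)=fw+\beta(\partial f)v\quad(f\in\cO).$$

If $\beta=0$, then $S=\cO w$. This $\cO$-module is free because $S$ is infinite-dimensional. We have $\partial w=\xi w$ for some $\xi\in\cO$, and $\xi\notin\C$ because $x_0$ has no eigenvector. This is the assertion.

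Suppose that $\beta\ne0,1$. The coefficient of $n^2$ in $\pi_\beta(x_{m-n}x_n)$ is $\beta(1-\beta)t^m$. So $\pi_\beta$ is onto, and $S$ is a $\cD$-submodule of $\tS$. From $q(1)=w$ and $q(t)=tw+\beta tv$ we get $v\in S$, whence $S=\cO v+\cO w$. The $\cO$-torsion of $S$ is finite-dimensional and stable under $\partial$, so it is zero.

Write $v=q(f)$. Then $(1-\beta\partial f)v=fw$, and $1-\beta\partial f\ne0$ because $\partial f$ has no constant term. So $S=\cO e$ is free of rank one, and $\partial e=\xi e$ with $\xi\notin\C$. If $v=ge$, then $q$ is given by the operator $\beta g\partial+(\partial g+\xi g)$. Its width is positive, since $\xi g$ has an exponent outside the range of the exponents of $g$. By Lemma 2.5 it is not surjective, a contradiction.\hfill$\Box$

\medskip
The cocycles in the next proof are classical (cf.\ \cite{F}). We include the short computation.

\medskip
{\bf Proposition 4.3.} Suppose that $S$ is a weight module. Then $q(\theta)=0$, and one of the following holds.

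(a) There is $\gamma\in\C$ with $q(x_n)\in S_{\gamma+n}$ for all $n$, and $\dim\ker(q|_W)\le1$.

(b) $S\cong\bO$, the map $q|_W$ is bijective, and it is induced by an operator $\epsilon\partial+\xi$ of width $1$, where $\epsilon\in\C$ and $\xi\in\cO$.

{\bf Proof.} Let $\Sigma$ consist of $0$ and the weights occurring in $q(x_0)$. By (4.1), the weights occurring in $q(x_n)$ lie in $n+\Sigma$. Since $q$ is onto, each weight space has dimension at most $|\Sigma|+1$. So $S$ is listed in Theorem 2.3. In particular $\theta$ acts as zero. Hence $q(\theta)$ is an invariant vector, and it vanishes.

Subtract a coboundary from $q$ to get a cocycle $q'$ with $q'(x_0)\in S_0$. In the first equation of (4.1) for $q'$, the right side has weight $n$, while the left side has no component of weight $n$. So both sides vanish. Thus $q'(x_0)=0$ and $q'(x_n)\in S_n$.

If the weights of $S$ are not integers, then $q'=0$. Otherwise $S$ is $A_{0,\beta}$ with $\beta\ne0,1$, or $S$ is $\bO$, in which case we put $\beta=0$. Writing $q'(x_n)=a_nt^n$, we get
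$$(n-m)a_{m+n}=(n+\beta m)a_n-(m+\beta n)a_m.\eqno(4.2)$$
For $\bO$, this equation is imposed only when $m$, $n$ and $m+n$ are nonzero.

Let $S=A_{0,\beta}$. After subtracting a multiple of the solution $a_n=n$, we have $a_0=a_1=0$. The pairs $(m,n)=(1,-1),(-1,2),(1,-2)$ give $a_{-1}=0$ and $(\beta-2)a_{\pm2}=0$. If $\beta=2$, the pair $(2,-2)$ gives $a_{-2}=-a_2$, and $a_n=n^3-n$ is a solution. A cocycle is determined by its values on generators, so $a_n$ is always a polynomial in $n$.

It follows that for every simple $S=A_{\alpha,\beta}$ we have $q(f)=t^\alpha\Delta(f)$ with $\Delta\in\cD$. By Lemma 2.5, surjectivity forces $\Delta$ to be injective and of width $0$. So (a) holds.

Let $S=\bO$. The pairs $(1,n)$ with $n\geq2$ and $(-j,j+1)$ with $j\geq1$ in (4.2) determine all $a_n$ from $a_1,a_2$. Therefore
$$\text{the solutions of (4.2) for }\bO\text{ are }a_n=A+Bn\quad(A,B\in\C).\eqno(4.3)$$
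The coboundaries are the maps $f\mapsto f\partial g$. So $q$ is induced by an operator $\epsilon\partial+\xi$. By Lemma 2.5, its width is $1-\dim\ker(q|_W)$. Width $0$ gives (a), and width $1$ gives (b).\hfill$\Box$

\medskip
{\bf Theorem 4.4.} Equations (1.3)--(1.5) define compatible left-symmetric algebra structures on $W$. The algebras $P_a$ and $Q_k$ correspond to the cocycles $W\to\bO$ induced by $\partial+a+t$ and by $t^k(t-1)$. The first cocycle is not bijective when $a\in\{1,2,\ldots\}$.

{\bf Proof.} The algebra $N_\xi$ corresponds to the cocycle $q(f)=f$ described in Proposition 4.2. By the last proof, every $\epsilon\partial+\xi$ induces a cocycle $q:W\to\bO$.

For $\partial+a+t$ we have $q(x_j)=(j+a)v_j+v_{j+1}$. If $a$ is a positive integer, then $q$ maps the span of $x_{-a},\ldots,x_{-1}$ into a space of dimension $a-1$. Otherwise the recursion in (1.4) has a unique solution, and $q(y_j)=v_j$. So $q$ is surjective, and it is bijective by Lemma 2.5. Formula (1.4) follows from
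\begin{align*}
x_mq(x_n)&=n(n+a)v_{m+n}+(n+1)v_{m+n+1}\\
&=(n+1)q(x_{m+n})-(mn+m+n+a)v_{m+n}.
\end{align*}
For $t^k(t-1)$ we have $q(x_j)=v_{j+k+1}-v_{j+k}$. Again $q(y_j)=v_j$, so $q$ is bijective. Finally $x_mq(x_n)=(n+k+1)q(x_{m+n})+v_{m+n+k}$, which gives (1.5).\hfill$\Box$

\medskip
{\bf Theorem 4.5.} Up to isomorphism, the compatible left-symmetric algebra structures on the Witt algebra are
\begin{itemize}
\item[(1)] the graded algebras $V_{\alpha,\epsilon}$ and $V^{\beta,k}$ of Theorem 2.4;
\item[(2)] $N_\xi$ with $\xi\in\C[t,t^{-1}]\setminus\C$;
\item[(3)] $P_a$ with $a\in\C\setminus\{1,2,\ldots\}$;
\item[(4)] $Q_k$ with $k\in\{0,1,2,\ldots\}$.
\end{itemize}
All isomorphisms between members of this list follow from
\begin{gather*}
V_{\alpha,0}=V_{\alpha,1/\alpha}\ \ (\alpha\notin\Z),\qquad V_{\alpha,\epsilon}\cong V_{-\alpha,-\epsilon},\qquad V^{\beta,k}\cong V^{-\beta,-k},\\
N_{\xi(t)}\cong N_{\xi(\lambda t)}\cong N_{-\xi(\lambda/t)}\quad(\lambda\ne0).
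\end{gather*}

{\bf Proof.} Let $V$, $S$ and $q$ be as above. If $S$ is torsion-free, then $V=S$ and the product is $N_\xi$, by Proposition 4.2.

In case (a) of Proposition 4.3, the kernel $Z$ of $V\to S$ has dimension at most $1$. So $Z$ is trivial, and $V$ is the direct sum of the generalized eigenspaces of $x_0$. Let $q_\lambda(x_n)$ be the component of $x_n\in V$ for the eigenvalue $\lambda+n$. Each $q_\lambda$ is a cocycle. For $\lambda\ne\gamma$ it takes values in $Z$, so it vanishes. Thus $\C x_n$ is the generalized eigenspace for $\gamma+n$. The product is therefore graded, and Theorem 2.4 applies.

In case (b), the product is defined by the pair $(\epsilon,\xi)$. Conversely, it determines this pair up to a scalar, by Proposition 2.2 and the simplicity of $\bO$. Transporting the product by the automorphisms (2.1) replaces the pair with $(\epsilon,\xi(\lambda t))$ or $(\epsilon,-\xi(\lambda/t))$, where $\lambda\neq0$ is arbitrary.

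If $\epsilon\ne0$, we scale it to $1$. Width $1$ then means that $\xi$ is a constant plus a nonzero multiple of $t^{\pm1}$. So the operator has a unique normal form $\partial+a+t$, and only the identity automorphism preserves this form. If $\epsilon=0$, the operator can be brought to the form $t^k(t-1)$. The only remaining freedom is $k\mapsto-k-1$, so there is a unique normal form with $k\ge0$. By Theorem 4.4 we obtain (3) and (4), without repetitions.

It remains to find the other isomorphisms. Every isomorphism is one of the maps (2.1), so it sends $x_0$ to $\pm x_0$. The set of eigenvalues of left multiplication by $x_0$ is a coset of $\Z$ in (1), is empty in (2), and is $\Z\setminus\{0\}$ in (3) and (4). This separates the families. In (2) we have $\xi=x_0\circ x_0$, and (2.1) acts as stated. In (1), the maps (2.1) either preserve $f(m,n)$ or replace it with $-f(-m,-n)$. The latter changes the signs of both parameters.\hfill$\Box$

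\medskip
{\bf Remark 4.6.} The isomorphism $V^{\beta,k}\cong V^{-\beta,-k}$ is given by $x_n\mapsto-x_{-n}$ for every $k$. Theorem 3.11 in the arXiv version of \cite{KCB} lists it only for $k=0$.

\medskip
{\bf Example 4.7.} Suppose that, for some constant $C$, each product $x_m\circ x_n$ lies in the span of the $x_{m+n+j}$ with $|j|\le C$. This condition is invariant under (2.1). It fails for $P_a$, where $y_j$ involves $x_{-1}$ for all $j<0$. It also fails for $Q_k$, where $y_j$ involves $x_{-k}$ for all $j>0$. So the product is graded or equals some $N_\xi$. For the shape (1.2) we get $\xi=\alpha+\mu t^\zeta$, which is the result of \cite{TB} and \cite{LGB}.

\section{Compatible left-symmetric algebra structures on the Virasoro algebra}

Let $*$ be any compatible structure on $\Vir$. The following property is an assumption in \cite{KCB}.

\medskip
{\bf Lemma 5.1.} We have $x*\theta=\theta*x=0$ for all $x\in\Vir$.

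{\bf Proof.} By Propositions 4.2 and 4.3, the kernel of $V\to S$ is finite-dimensional and contains $\theta$. It is therefore a trivial module, so $x*\theta=0$. Since $\theta$ is central, also $\theta*x=0$.\hfill$\Box$

\medskip
Thus $x*y=x\circ y+\omega(x,y)\theta$ for $x,y\in W$, where $\circ$ is a compatible structure on $W$ and $\omega$ is a bilinear form. Such a formula defines a compatible structure on $\Vir$ exactly when
$$\omega(x,y)-\omega(y,x)=\Omega(x,y),\eqno(5.1)$$
$$\omega([x,y],z)=\omega(x,y\circ z)-\omega(y,x\circ z).\eqno(5.2)$$
Since automorphisms of $W$ lift to $\Vir$, we may assume that $\circ$ is listed in Theorem 4.5.

\medskip
{\bf Theorem 5.2.} For $N_\xi$ and $Q_k$, equations (5.1)--(5.2) have no solution.

{\bf Proof.} Consider the $g\in\cO$ for which there is $z\in W$ with $x\circ z=xg$ for all $x$, the product on the right being that of $\cO$. For $N_\xi$ we can take any $z$ and $g=\partial z+\xi z$. For $Q_k$ we can take any $z\in(t-1)\cO$ and $g=\partial(\eta z)/\eta$, where $\eta=t^k(t-1)$. In both cases there are two linearly independent such elements $g,h$.

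Regard $\omega$ and $\Omega$ as linear forms on $\cO\otimes\cO=\C[t_1^{\pm1},t_2^{\pm1}]$. Write $g_i=g(t_i)$, $h_i=h(t_i)$ and $\partial_i=t_i\,\partial/\partial t_i$. The bracket of $W$ is the map $F\mapsto[F]=(\partial_2-\partial_1)F|_{t_1=t_2}$. Equations (5.1) and (5.2) give
$$\omega([F],z)=\omega\big(F(g_2-g_1)\big)+\Omega(Fg_1).$$
The left side vanishes if $(t_2-t_1)^2$ divides $F$.

Let $H=(t_2-t_1)^2f(t_1)$ with $f\in\cO$. Take $F=H(h_2-h_1)$, and subtract the same identity with $g$ and $h$ exchanged. We obtain
$$\Omega\big(H(g_1h_2-g_2h_1)\big)=0.$$
Now $12\,\Omega(F)$ is the constant term of $(\partial_2^3-\partial_2)F|_{t_1=t_2}$. So $t^2f\,(g\partial h-h\partial g)$ has zero constant term for every $f$. Hence $g\partial h=h\partial g$, which contradicts the independence of $g$ and $h$.\hfill$\Box$

\medskip
{\bf Theorem 5.3.} For $P_a$, the solutions of (5.1)--(5.2) are parametrized bijectively by $b\in\C$. They are
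\begin{align}
24\,\omega(x_m,x_n)={}&n(n+a)(n+b)\delta_{m+n,0}\notag\\
&+(n+1)(n+1+b)\delta_{m+n,-1}-\psi(x_m\circ x_n),\tag{5.3}
\end{align}
where $\psi$ is the linear form with $\psi(x_0)=1+ab$, $\psi(x_{-1})=1+b$, and $\psi(x_j)=0$ for all other $j$.

{\bf Proof.} The elements $y_n$ with $n\ne0$ form a basis of $W$, and $x_m\circ y_n=ny_{m+n}$. For every linear form $\phi$, the bilinear form $\phi(x\circ y)$ satisfies (5.2). Given a solution $\omega$ of (5.2), there is a unique $\phi$ such that $\omega'(x,y)=\omega(x,y)-\phi(x\circ y)$ vanishes for $x=x_0$.

Taking $x=x_0$ in (5.2) gives $(m+n)\omega'(x_m,y_n)=0$. Write $\omega'(x_m,y_{-m})=ma_m$ for $m\ne0$. The remaining cases of (5.2) are exactly the equations (4.2) for $\bO$. By (4.3), the solutions of (5.2) are therefore
$$\omega(x_m,y_n)=\phi(x_m\circ y_n)+(An^2+Bn)\delta_{m+n,0},$$
where $\phi,A,B$ are arbitrary and are determined by $\omega$.

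Since $x_n=(n+a)y_n+y_{n+1}$, we find
\begin{align*}
\omega(x_m,x_n)-\omega(x_n,x_m)={}&(n-m)\phi(x_{m+n})+2(An^3+aBn)\delta_{m+n,0}\\
&+(n-m)(A+B)\delta_{m+n,-1}.
\end{align*}
Put $b=24B$. Then (5.1) holds if and only if $24A=1$ and $24\phi=-\psi$. This gives (5.3).\hfill$\Box$

\medskip
Let $\widehat P_{a,b}$ be the structure on $\Vir$ defined by (1.4) and (5.3).

\medskip
{\bf Theorem 5.4.} Up to isomorphism, the compatible left-symmetric algebra structures on the Virasoro algebra are
\begin{itemize}
\item[(1)] Kupershmidt's algebras $\widehat V_{0,\epsilon}$ with $\epsilon\ne0$ and $\epsilon^{-1}\notin\Z$;
\item[(2)] $\widehat P_{a,b}$ with $a\in\C\setminus\{1,2,\ldots\}$ and $b\in\C$.
\end{itemize}
The only isomorphisms between distinct members of this list are $\widehat V_{0,\epsilon}\cong\widehat V_{0,-\epsilon}$.

{\bf Proof.} The list is complete by Lemma 5.1 and Theorems 2.4, 4.5, 5.2 and 5.3. An isomorphism between two members is the unique lift of an isomorphism between their quotients by $\C\theta$. Theorem 4.5 and the uniqueness in Theorem 2.4 separate the two families and settle (1). In (2) the parameter $a$ is an invariant. We saw in the proof of Theorem 4.5 that $P_a$ has no automorphism other than the identity. So $b$ is an invariant as well.\hfill$\Box$

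\begin{thebibliography}{KCB}

\bibitem[BG]{BG} C. Bai and D. Gao, Graded anti-pre-Lie algebraic structures on Witt and Virasoro algebras, arXiv:2507.09293.

\bibitem[Bu]{Bu} D. Burde, Left-symmetric algebras, or pre-Lie algebras in geometry and physics, Cent. Eur. J. Math. 4 (2006), 323--357.

\bibitem[Cha]{Cha} F. Chapoton, Classification of some simple graded pre-Lie algebras of growth one, arXiv:math/0209105.

\bibitem[Co]{Co} S. C. Coutinho, A Primer of Algebraic $D$-modules, Cambridge University Press, 1995.

\bibitem[F]{F} D. B. Fuks, Cohomology of Infinite-Dimensional Lie Algebras, Consultants Bureau, 1986.

\bibitem[Ga]{Ga} O. Gabber, The integrability of the characteristic variety, Amer. J. Math. 103 (1981), 445--468.

\bibitem[IS]{IS} N. K. Iyudu and S. J. Sierra, Enveloping algebras with just infinite Gelfand--Kirillov dimension, Ark. Mat. 58 (2020), 285--306.

\bibitem[KCB]{KCB} X. Kong, H. Chen and C. Bai, Classification of graded left-symmetric algebra structures on Witt and Virasoro algebras, arXiv:0706.4229.

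\bibitem[Ku]{Ku} B. A. Kupershmidt, On the nature of the Virasoro algebra, J. Nonlinear Math. Phys. 6 (1999), 222--245.

\bibitem[LGB]{LGB} X. Liu, X. Guo and D. Bian, A note on the left-symmetric algebraic structures of the Witt algebra, Linear Multilinear Algebra 65 (2017).

\bibitem[LH]{LH} C. Lu and Y. Hong, On $q$-pre-Lie algebras, arXiv:2607.08389.

\bibitem[MP]{MP} C. Martin and A. Piard, Indecomposable modules over the Virasoro Lie algebra and a conjecture of V. Kac, Comm. Math. Phys. 137 (1991), 109--132.

\bibitem[Ma]{Ma} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.

\bibitem[N]{N} J. Nilsson, $U(\mathfrak h)$-free modules and coherent families, J. Pure Appl. Algebra 220 (2016), 1475--1488.

\bibitem[TB]{TB} X. Tang and C. Bai, A class of non-graded left-symmetric algebraic structures on the Witt algebra, Math. Nachr. 285 (2012), 922--935.

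\bibitem[X]{X} C. Xu, Compatible left-symmetric algebraic structures on high rank Witt and Virasoro algebras, arXiv:1910.13644.

\end{thebibliography}

\end{document}
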